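\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{ithm}{Theorem}
\renewcommand{\theithm}{\Alph{ithm}}
\newtheorem{icor}[ithm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exam}[thm]{Example}

\newcommand{\RR}{\mathbf{R}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\HH}{\mathbf{H}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\hc}{\mathrm{H}_{\mathrm{c}}}
\newcommand{\hm}{\mathrm{H}_{\mathrm{m}}}
\newcommand{\hh}{\mathrm{H}}
\newcommand{\sH}{\mathcal{H}}
\newcommand{\sK}{\mathcal{K}}
\newcommand{\bu}{\bullet}
\newcommand{\lra}{\longrightarrow}
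\newcommand{\ba}{\mathbf{a}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fp}{\mathfrak{p}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Aut}{Aut}

\title[Cohomology on arbitrary flag varieties]{The cohomology of semi-simple Lie groups\\ on arbitrary flag varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every parabolic subgroup $Q$ of a semi-simple Lie group $G$, we determine which cohomology classes of $G$ are represented by measurable cocycles on $G/Q$. For complex simple groups, these are the classes that vanish on $Q$. For real groups there are further obstructions.

We also decide when the measurable cohomology of the action on $G/Q$ is finite-dimensional, and we compute it whenever it is. The case of a minimal parabolic is a theorem of Monod.
\end{abstract}
\maketitle

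\section{Introduction}

Let $G$ be a connected semi-simple Lie group with finite centre, $Q<G$ a parabolic subgroup and $X=G/Q$. Write $\hm^\bu(G;Q)$ for the cohomology of the complex
$$0\lra L^0(X)^G\lra L^0(X^2)^G\lra L^0(X^3)^G\lra\cdots$$
of invariant measurable function classes. Pulling back along $G\to X$ gives an \emph{evaluation map} to the real continuous cohomology $\hc^\bu(G)$. A class in its image is said to have \emph{boundary values} on $X$. It has \emph{strict} boundary values if it comes from a Borel function for which invariance and the cocycle equation hold at every point.

When $Q$ is minimal, Monod~\cite[Thm.~B]{Monod} proved that every class has boundary values, and he computed the kernel of the evaluation. Many classical cocycles, such as the Maslov index or the Euler cocycle, live on smaller flag varieties. There the stabilisers of generic tuples can have large semi-simple parts, and not every class has boundary values. The purpose of this article is to extend both halves of Monod's theorem to all parabolic subgroups.

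\medskip
We begin with the image of the evaluation. Let $L<G$ be a connected reductive subgroup and $Z$ the identity component of its centraliser. The multiplication $\mu\colon Z\times L\to G$ is a homomorphism, so that $\alpha\in\hc^n(G)$ yields
$$\mu^*\alpha\ \in\ \bigoplus_{i+j=n}\hc^i(Z)\otimes\hc^j(L).$$
Let $\deg_L\alpha$ be the largest $j$ for which the corresponding component is non-zero, with $\deg_L\alpha=0$ if $\mu^*\alpha=0$. For $x\in X^k$, let $S_x$ be its stabiliser and $L_x$ a maximal connected semi-simple subgroup of $S_x$.

\begin{ithm}\label{thm:image}
Let $G$ be a connected semi-simple Lie group with finite centre, $Q<G$ any parabolic subgroup and $\alpha\in\hc^n(G)$ with $n\geq1$.
\begin{enumerate}[(i)]
\item The class $\alpha$ has boundary values on $X=G/Q$ if and only if
$$\deg_{L_x}\alpha\ \leq\ n-k\qquad\text{for all $1\leq k\leq n$ and almost all $x\in X^k$.}$$
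\item It has strict boundary values if and only if $\deg_L\alpha=0$ for every connected semi-simple subgroup $L<Q$.
\end{enumerate}
\end{ithm}

Semi-simple subgroups of a minimal parabolic are compact, so both conditions are empty in that case. In general, the condition for $k=1$ says that $\alpha$ vanishes on $Q$. For complex simple groups it implies the others.

\begin{icor}\label{cor:complex}
Let $G$ be a complex simple Lie group and $Q<G$ any parabolic subgroup. A class of positive degree has boundary values on $G/Q$ if and only if its restriction to $Q$ is zero.
\end{icor}

\begin{exam}\label{exam:lag}
This fails for real groups. Let $G=\mathrm{Sp}_{2N}(\RR)$ with $N\geq3$ and let $X$ be the Lagrangian Grassmannian. Every class of positive degree vanishes on $Q$. However, the Chern class $c_s$, where $1\leq s\leq N$, has boundary values on $X$ if and only if $s$ is even, $s=1$ or $s=N$. The evaluation is onto for $N=3$ and not for $N\geq4$. This is verified in Section~\ref{sec:image}.
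\end{exam}

We turn to the kernel. Simple factors of $G$ contained in $Q$ do not affect $\hm^\bu(G;Q)$, so we discard them. Let $\sH^q_k$ be the space of equivariant measurable families of classes in $\hc^q(S_x)$, for $x\in X^k$, modulo null sets. Alternating sums of restriction maps form a complex
$$0\lra\sH^q_1\lra\sH^q_2\lra\cdots,\qquad\text{and we set}\qquad
\sK^n=\bigoplus_{k,q\geq1,\ k+q=n}\hh^k(\sH^q_\bu).$$
There is a largest integer $b$ such that $\sH^q_b\neq0$ for some $q\geq1$.

\begin{ithm}\label{thm:kernel}
Let $G$ be a connected semi-simple Lie group with finite centre and $Q\neq G$ a parabolic subgroup containing no non-compact simple factor of $G$.
\begin{enumerate}[(i)]
\item If $G$ has no open orbit in $X^b$, then $\hm^{b+q}(G;Q)$ is infinite-dimensional for every $q\geq1$ with $\sH^q_b\neq0$.
\item If $G$ has an open orbit in $X^b$, then $\hm^\bu(G;Q)$ is finite-dimensional and the evaluation fits, for $n\geq1$, into an exact sequence
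$$\cdots\lra\sK^n\lra\hm^n(G;Q)\lra\hc^n(G)\lra\sK^{n+1}\lra\cdots.$$
\end{enumerate}
\end{ithm}

In case~(ii), the space $\sH^q_k$ for $q\geq 1$ is the sum of the $\hc^q(S_x)$ over the finitely many open orbits. If $\mathcal B^n\subseteq\hc^n(G)$ denotes the image described by Theorem~\ref{thm:image}, then
$$\dim\hm^n(G;Q)\ =\ \dim\mathcal B^n+\dim\sK^n-\operatorname{codim}\mathcal B^{n-1}\qquad(n\geq1).$$
In case~(i), we do not determine the kernel in the remaining degrees.

\begin{exam}
If $Q$ is minimal, then $b=2$ and the complex $\sH^q_\bu$ is the map $w_0-1$ on $\wedge^q\mathfrak a^*$, where $\mathfrak a$ is a Cartan subspace and $w_0$ the longest element of the Weyl group~\cite[\S\S3--5]{Monod}. We recover Monod's theorem, in the form given in~\cite{BS1}, which allows $w_0\neq-1$.
\end{exam}

\begin{exam}
For $\SL_3(\CC)$ on the projective plane, $b=3$ and the reductive parts of the stabilisers are $\GL_2(\CC)$, $(\CC^*)^2$ and $(\CC^*)^2$. One finds that $\sK^4=\RR^2$, $\sK^5=\RR$ and that the other $\sK^n$ vanish. With Corollary~\ref{cor:complex}, this gives the Poincar\'e polynomial $1+t^4+2t^5+t^8$.

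For $\SL_4(\CC)$ on the Grassmannian of planes, four generic points have moduli and a stabiliser isogenous to $\CC^*$, while five have a finite stabiliser. Hence $\hm^5(G;Q)$ is infinite-dimensional.
\end{exam}

The main tool is a homotopy operator on the invariant cochains of an algebraic subgroup, built from non-expanding maps of the symmetric space. Such maps are rigid along totally geodesic orbits, and this is what lets us follow a class through all the higher differentials of a spectral sequence.

\medskip
\noindent\textbf{On previous work.}
The bi-complex that we use is that of Monod~\cite{Monod}, who followed Bloch and Pieters. Bucher and Savini made the kernel for the minimal parabolic explicit in examples~\cite{BS1} and treated alternating cochains and cochains continuous on generic tuples~\cite{BS2,BS4}. In~\cite{BS3} they asked for which subgroups the evaluation is onto, and dealt with subgroups of the \emph{minimal} parabolic for which generic pairs have compact stabilisers. For larger parabolics, the earlier results known to us concern particular cocycles. Goncharov~\cite{Goncharov} represented the top Borel class of $\SL_N(\CC)$ on projective space, a case of Corollary~\ref{cor:complex}. He also found an exotic cocycle on the projective plane, discussed in~\cite{BS3}. Bucher and Monod~\cite{BM} showed that the Euler cocycle on projective space cannot be made strict in degree $\geq4$. Monod~\cite{Monod_lift} obtained strict cocycles on the Furstenberg boundary for bounded classes. Our use of quivers for tuples of flags follows~\cite{MWZ,Popov}.

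\section{Notation and preliminaries}\label{sec:prelim}

The centre and the compact factors play no role in our statements, so we assume that $G$ is adjoint without compact factors. Let $Y$ be its symmetric space. A point $o\in Y$ defines a Cartan involution $\theta_o$ and a decomposition $\fg=\mathfrak k\oplus\fp$.

A subgroup $S<\Aut(\fg)$ is called \emph{algebraic} if it has finite index in a real algebraic subgroup; $S^0$ is its identity component. Reductive subgroups are understood to be algebraic. We recall from Mostow~\cite{Mostow55,Mostow56} that $S=R\ltimes U$ with $R$ reductive and $U$ unipotent, and that every reductive subgroup of $S$ is conjugate under $U$ into $R$. Moreover, $R$ is stable under some $\theta_o$. For such a point, $Y_R=Ro=R^0o$ is totally geodesic. The van Est theorem identifies $\hc^\bu(R)$ with the invariant forms on $Y_R$. It also gives $\dim\hc^\bu(S)\leq2^{\dim G}$. For the cohomology of particular symmetric spaces we refer to~\cite[Ch.~XI]{GHV}.

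\begin{lem}\label{lem:commute}
Let $\alpha$ be an invariant form on the symmetric space of a connected semi-simple group. If $\zeta\in\fp$ commutes with $\eta_2,\ldots,\eta_n\in\fp$, then $\alpha(\zeta,\eta_2,\ldots,\eta_n)=0$. In particular, $\deg_L\alpha\leq\deg_{[L,L]}\alpha$ for every connected reductive $L$.
\end{lem}

\begin{proof}
Pass to the compact dual. The contraction of $\alpha$ with a Killing field is closed. Its class defines an equivariant linear map from a semi-simple Lie algebra to a trivial module, so it is zero. Now restrict the exact form $\iota_{i\zeta}\alpha$ to the orbit of the base point under the connected centraliser of $i\zeta$. We obtain an exact invariant form on a compact symmetric space, which must vanish. For the last statement, take $\zeta$ in the centre of the Lie algebra of $L$, and note that the centraliser of $L$ is contained in that of $[L,L]$.
\end{proof}

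Let $L<G$ be connected, reductive and $\theta_o$-stable, with connected centraliser $Z$. An \emph{$L$-map} is an $L$-equivariant $1$-Lipschitz map $Y_L\to Y$.

\begin{lem}\label{lem:Lmap}
If $\phi$ is an $L$-map and $\phi(o)=\exp(\zeta)o$ with $\zeta\in\fp$, then $\exp\zeta\in Z$ and $\phi$ is the restriction of $\exp\zeta$. Thus the $L$-maps are parametrised by $Y_Z=Zo$.
\end{lem}

\begin{proof}
At $\exp(\zeta)o$, the Killing field of $\eta$ has length $|\sinh(\ad\zeta)\eta|$ if $\eta\in\mathfrak k$, and $|\cosh(\ad\zeta)\eta|$ if $\eta\in\fp$. For $\eta$ in the Lie algebra of $L$, this is at most its length at $o$, which is $0$, respectively $|\eta|$. Since $\ad\zeta$ is symmetric, $[\zeta,\eta]=0$.
\end{proof}

Given a tuple $\ba=(\phi_0,\ldots,\phi_i)$ of maps and a tuple $\by=(y_0,\ldots,y_j)$ of points, the \emph{shuffle product} $\ba\times\by$ is the signed sum of the tuples $(\phi_s(y_t))$ read along the monotone lattice paths from $(0,0)$ to $(i,j)$. The same formula multiplies two tuples of maps. Extended to chains, this product is associative and satisfies the Leibniz rule.

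For $\by\in Y^{n+1}$, let $\Delta(\by)$ be the smooth simplex sending $(t_0,\ldots,t_n)$ to the barycentre of $\sum t_s\delta_{y_s}$, that is, to the point $y$ with $\sum t_s\exp_y^{-1}(y_s)=0$. As in Dupont's construction~\cite{Dupont}, an invariant form $\alpha$ corresponds to the cocycle
$$c_\alpha(\by)=\int_{\Delta(\by)}\alpha .$$
Barycentres in a product are computed coordinatewise, and they are preserved by the affine map $Y_Z\times Y_L\to Y$ induced by $\mu$. Hence, for any tuple $\ba$ of $L$-maps and any tuple $\by$ in $Y_L$,
\begin{equation}\label{eq:product}
c_\alpha(\ba\times\by)=\int_{\Delta(\ba)\times\Delta(\by)}\mu^*\alpha .
\end{equation}
The same holds with $G$ replaced by a reductive subgroup $R$ containing $L$, for $L$-maps with values in $Y_R$, with $Z$ the connected centraliser in $R$.

A cochain on $Y$ is \emph{tempered} if, for some $\gamma>0$, its $\gamma$-H\"older norm (including the supremum) on the ball of radius $s$ grows at most polynomially in $s$. The cocycle $c_\alpha$ is tempered. Indeed, the barycentre is $1$-Lipschitz for the Wasserstein distance~\cite[Thm.~6.3]{Sturm}. Thus $\Delta(\by)$ is $O(s)$-Lipschitz, and it moves at speed at most one when its vertices do. By Stokes' formula, $c_\alpha$ has size $O(s^n)$ and Lipschitz constant $O(s^{n-1})$.

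\medskip
Finally, we set up the bi-complex. For $k,q\geq0$ let
$$C^{k,q}=L^0\big(X^k,C(Y^{q+1})\big)^G,$$
where $C(Y^{q+1})$ is the Fr\'echet space of continuous functions. The homogeneous differentials in the variables of $Y$ and of $X$ are denoted by $d$ and $\delta$. They commute. Up to signs, a cocycle of the total complex is a \emph{staircase}, that is, a sequence $(f_k)$ with $df_k=\delta f_{k-1}$.

The action on $X^k$ is semi-algebraic. Hence it has a semi-algebraic transversal, to which every point can be moved in a Borel way. An element of $C^{k,q}$ has a Borel representative which is strictly equivariant on an invariant conull set~\cite[B.5]{Zimmer}. It therefore amounts to a measurable choice of an $S_x$-invariant cochain for each $x$ in the transversal. A family of classes is called measurable if it is represented by such a choice of cocycles. By von Neumann's selection theorem, a measurable family of coboundaries has a measurable family of primitives. Thus the cohomology of the $k$th column is $\sH^\bu_k$, with $\sH^\bu_0=\hc^\bu(G)$.

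Let $B^k=L^0(X^k)^G$ be the kernel of $d$ in $C^{k,0}$, and let $D$ be the part of $C/B$ in the columns $k\geq1$. The cohomology of a bi-complex means that of its total complex.

\begin{prop}\label{prop:setup}
For $n\geq1$, the evaluation fits into an exact sequence
$$\cdots\lra\hh^n(D)\lra\hm^n(G;Q)\lra\hc^n(G)\lra\hh^{n+1}(D)\lra\cdots,$$
and there is a spectral sequence with $E_1^{k,q}=\sH^q_k$ for $k,q\geq1$ converging to $\hh^\bu(D)$. A class $\alpha\in\hc^n(G)$ has boundary values if and only if there is a staircase $f_k\in C^{k,n-k}$, $0\leq k\leq n$, with $f_0=c_\alpha$. In that case $\pm\delta f_n\in B^{n+1}$ represents $\alpha$.
\end{prop}

\begin{proof}
An orbit map $G\to Y$ embeds $C^{k,q}$ into $\widetilde C^{k,q}=L^0(X^k\times G^{q+1})^G$. For every closed subgroup $S$, the inclusion of $C(Y^{\bu+1})^S$ into $L^0(G^{\bu+1})^S$ is an isomorphism in cohomology, by~\cite[Thm.~6]{Moore} and~\cite[Thm.~A]{AM}. By measurable selection, the same holds for each column of $C\to\widetilde C$. The rows of $\widetilde C$ are exact: this is the proof of~\cite[Prop.~6.1]{Monod}, which applies to any homogeneous space. Hence $C$ is acyclic and $\hh^n(C/B)\cong\hh^{n+1}(B)=\hm^n(G;Q)$.

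Under this isomorphism, the projection to the column $k=0$ is the evaluation up to sign. Indeed, for a cocycle $\omega\in B^{n+1}$, the functions
$$\pm\omega(x_1,\ldots,x_k,g_0Q,\ldots,g_{n-k}Q)$$
form a staircase in $\widetilde C$ leading from the evaluation of $\omega$ to $\pm\omega$. All the statements follow.
\end{proof}

\section{The cochains of an algebraic subgroup}

Let $S<\Aut(\fg)$ be algebraic. For $o\in Y$ and $\xi\in\fp$, let $M$ be the centraliser of $\xi$ in $\Aut(\fg)$, and let $U_\xi$ be the unipotent group given by the positive eigenspaces of $\ad\xi$. We call $(o,\xi)$ a \emph{frame} for $S$ if $R=S\cap\theta_oS$ lies in $M$ and $S=RU$, where $U=S\cap U_\xi$. Then $S=R\ltimes U$ is a Levi decomposition.

Frames exist. Indeed, choose a Levi decomposition with $R$ stable under $\theta_o$. By Borel--Tits~\cite[Prop.~3.1]{BT}, there is a parabolic subalgebra whose nilradical contains the Lie algebra of $U$ and which is stable under all automorphisms preserving $U$. The group $R$ preserves this subalgebra and its image under $\theta_o$, so it fixes the grading element $\xi$ of this opposite pair.

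A frame gives a decomposition $U_\xi\times Mo\cong Y$, and thus two maps $Y\to Y$:
$$\pi(uy)=y,\qquad\tau(uy)=u\exp(\xi)y\qquad(u\in U_\xi,\ y\in Mo).$$
The map $\tau$ moves points by a fixed amount along asymptotic geodesics, so it is $1$-Lipschitz. So is $\pi=\lim_T\exp(-T\xi)\tau^T$. Let $p\colon Y\to Y_R$ be $\pi$ followed by the nearest point projection, which is also $1$-Lipschitz. All three maps commute with $R$. Moreover, $\tau$ commutes with $U$, whereas $\pi$ and $p$ are $U$-invariant.

\begin{prop}\label{prop:h}
A frame determines a linear operator $h$ of degree $-1$ on the tempered $S^0$-invariant cochains on $Y$, with the following properties.
\begin{enumerate}[(i)]
\item $dh+hd=1-p^*$.
\item The operators $h$ and $p^*$ commute with the action of $S$. Hence they do not change when the frame is translated by an element of $S$.
\item Let $L<S$ be connected and reductive. For every chain $\ba$ of $L$-maps, there are chains $\ba_T$ of $L$-maps, of degree one more, such that
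$$(hf)(\ba\times\by)=\lim_{T\to\infty}f(\ba_T\times\by)$$
for all $f$ and all tuples $\by$ in $Y_L$.
\end{enumerate}
\end{prop}

\begin{proof}
Consider the $1$-chain of maps
$$\mathbf h_T=(p,\pi)+\sum_{t=0}^{T-1}\big((\tau^t\pi,\tau^{t+1}\pi)-(\tau^t,\tau^{t+1})\big),$$
whose boundary is $(\mathrm{id})-(p)+(\tau^T\pi)-(\tau^T)$. We define $(hf)(\by)=\lim_Tf(\mathbf h_T\times\by)$.

To prove convergence, we claim that there are $C,\epsilon>0$ with
\begin{equation}\label{eq:contract}
\operatorname{dist}(\tau^ty,\tau^t\pi y)\leq e^{Cs-\epsilon t}
\end{equation}
for all $t\geq0$ and all $y$ in the ball of radius $s\geq2$ around $o$. Write $y=\exp(v)\pi y$ with $\exp v\in U_\xi$. Then $\pi y$ is within $s$ of $o$, so $\exp(v)o$ is within $2s$ of $o$. The logarithm of a unipotent matrix is a polynomial in it; hence $|v|\leq e^{O(s)}$. The left side of~\eqref{eq:contract} is the displacement of $\pi y$ by $\exp(e^{-t\ad\xi}v)$, which is at most $e^{O(s)}|e^{-t\ad\xi}v|$. This proves the claim.

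Let $f$ be tempered with exponent $\gamma$. After changing $C$ and $\epsilon$, the $t$th term of the series has, on the ball of radius $s$, a $\gamma$-H\"older norm at most $(s+t)^C$ and a supremum at most $(s+t)^C\min(1,e^{Cs-\epsilon t})$. Its $\gamma/2$-H\"older norm is bounded by a constant times the geometric mean of these two quantities. The sum of these means over $t$ is polynomially bounded in $s$. Thus $hf$ exists and is tempered.

Point~(i) follows from the Leibniz rule, since $f(\tau^T\pi\by)-f(\tau^T\by)\to0$ by~\eqref{eq:contract}. Each term of the series is $U$-invariant and depends $R$-equivariantly on $f$, which gives~(ii). For~(iii), translate the frame by $U$ so that $L<R$. All maps occurring in $\mathbf h_T$ are then $L$-equivariant and $1$-Lipschitz, and we take $\ba_T=\mathbf h_T\times\ba$.
\end{proof}

Being a frame for $S_x$ is a semi-algebraic condition on $(x,o,\xi)$. We can therefore choose frames in a Borel way on a transversal in $X^k$ and transport them by $G$. We write $R_x$, $p_x$, $h_x$ for the resulting objects. By~(ii), the operators $p_x^*$ and $h_x$ depend equivariantly on $x$. We can take $L_x$ to be the derived group of $R_x^0$.

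\section{Classes with boundary values}\label{sec:image}

\begin{proof}[Proof of Theorem~\ref{thm:image}: sufficiency]
Call a cochain $f$ \emph{$S$-admissible} if it is tempered, $S$-invariant, and satisfies $f(\ba\times\by)=0$ whenever $L<S$ is connected reductive, $\ba$ is a tuple of $L$-maps and $\by\in Y_L^{j+1}$ with $j>\deg_L\alpha$. Here all choices of $Y_L$ are allowed. Admissibility is a linear condition and passes to subgroups. It is preserved by $h$, by Proposition~\ref{prop:h}. By~\eqref{eq:product}, the cocycle $f_0=c_\alpha$ is $G$-admissible.

Let $1\leq k\leq n$, and suppose that we have a staircase $f_0,\ldots,f_{k-1}$ whose value at almost every tuple is admissible for the stabiliser of that tuple. For almost every $x\in X^k$, the cochain $F=(\delta f_{k-1})(x)$ is an $S_x$-admissible cocycle of degree $n-k+1$. This degree exceeds $\deg_{R_x^0}\alpha$, by the hypothesis and Lemma~\ref{lem:commute}. Taking for $\ba$ the inclusion map, we see that $F$ vanishes on $Y_{R_x}$. Thus $p_x^*F=0$, and $f_k(x)=h_xF$ is an $S_x$-admissible primitive of $F$. This continues the staircase, and we conclude by Proposition~\ref{prop:setup}.

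Under the hypothesis of~(ii), the construction applies to \emph{every} tuple. Then $\delta f_n$ is an invariant Borel function with $\delta\delta f_n=0$ everywhere.
\end{proof}

For the converse we need two lemmas.

\begin{lem}\label{lem:sard}
For almost every $x\in X^k$ the following holds. If $Z$ is the connected centraliser of $L_x$, then the action map $G\times Zx_1\times\cdots\times Zx_k\to X^k$ is a submersion at $(1,x)$.
\end{lem}

\begin{proof}
There are countably many conjugacy classes of connected semi-simple subgroups $L$. If $L$ fixes $z\in X$, complete reducibility shows that $\fg^L\to(T_zX)^L$ is onto. Hence the $Z$-orbits are open in $X^L$, and they are countable in number. Up to conjugation there are thus countably many maps as in the statement, and Sard's theorem applies.
\end{proof}

\begin{lem}\label{lem:join}
Let $O_1,\ldots,O_k$ be standard probability spaces, $O_I=\prod_{l\in I}O_l$, and $V$ a Polish topological vector space. The complex $\mathcal Q_k(V)$ with $m$th term $\bigoplus_{|I|=m}L^0(O_I,V)$ and the homogeneous differential is exact in the degrees $0\leq m<k$.
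\end{lem}

\begin{proof}
Up to a shift, it is the cone of the injection $\mathcal Q_{k-1}(V)\to\mathcal Q_{k-1}(L^0(O_k,V))$. The functors $L^0(O_I,\cdot)$ are exact~\cite[Prop.~9]{Moore}. Hence $\hh^m\mathcal Q_k(V)$ is isomorphic to $\hh^{m-1}\mathcal Q_{k-1}(L^0(O_k,V)/V)$, and we conclude by induction on $k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:image}: necessity]
Let $f_0=c_\alpha,f_1,\ldots,f_n$ be a staircase. Take $k\leq n$ and $x\in X^k$ as in Lemma~\ref{lem:sard}, and put $L=L_x$ and $O_l=Zx_l$. Let $i+j=n$ with $i<k$. We must show that the component $\alpha_{ij}$ of $\mu^*\alpha$ vanishes.

The map of Lemma~\ref{lem:sard} is analytic on a connected manifold, so it is a submersion almost everywhere. Therefore every invariant conull subset of $X^{|I|}$ meets $O_I$ in a conull set. This allows us to restrict the staircase to the sets $O_I$.

The $L$-invariant coboundaries in $C(Y_L^{j+1})$ form a closed subspace, since $\hc^j(L)$ is finite-dimensional. By Hahn--Banach, any linear form on $\hc^j(L)$ is thus induced by a compactly supported signed measure $\lambda$ on $Y_L^{j+1}$ which vanishes on $d\big(C(Y_L^j)^L\big)$. For an $L$-invariant cochain $f$ on $Y$, define a cochain on $Y_Z$ by
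$$f^\lambda(\ba)=\int f(\ba\times\by)\,d\lambda(\by),$$
with $f^\lambda=0$ if the degree of $f$ is less than $j$. This operation is $Z$-equivariant, and it commutes with $d$ by the Leibniz rule.

The cochains $f_{|I|}(z)^\lambda$, for $z\in O_I$ and $|I|\leq i$, now form a cocycle of total degree $i$ in the bi-complex
$$\bigoplus_{|I|=m}L^0(O_I\times Z^{q+1})^Z\qquad(m,q\geq0).$$
Its $q$th row is $\mathcal Q_k(L^0(Z^q))$, so its cohomology vanishes below degree $k$ by Lemma~\ref{lem:join}. In particular $c_\alpha^\lambda$ is trivial in the measurable cohomology of $Z$, hence in $\hc^i(Z)$ by~\cite{AM}. By~\eqref{eq:product}, its class is $(1\otimes\lambda)\alpha_{ij}$. As $\lambda$ was arbitrary, $\alpha_{ij}=0$.

Finally, let $\omega$ be a strict boundary value and $L<Q$. Borel cochains compute the continuous cohomology, naturally with respect to homomorphisms~\cite{Moore,AM}. The pull-back of the Borel cocycle $\omega(g_0Q,\ldots,g_nQ)$ to $Z\times L$ factors through $Z$. Hence $\deg_L\alpha=0$.
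\end{proof}

The continuous cohomology of a connected complex reductive group is naturally the cohomology of its maximal compact subgroup as a space. It is therefore an exterior algebra on primitive classes. Holomorphic homomorphisms respect these classes; in particular
\begin{equation}\label{eq:prim}
\mu^*t=t|_Z\otimes1+1\otimes t|_L\qquad\text{for $t$ primitive.}
\end{equation}

\begin{proof}[Proof of Corollary~\ref{cor:complex}]
We can assume $Q\neq G$. The first step of a staircase shows that a class with boundary values vanishes on $Q$. Conversely, the kernel of the restriction to a Levi subgroup of $Q$ is generated as an ideal by primitive classes. So let $\alpha$ be a multiple of such a class $t$, of degree $e$. By~\eqref{eq:prim}, $\deg_{L_x}\alpha\leq n-e$. It remains to show that $k\leq e$ when $x\in X^k$ satisfies Lemma~\ref{lem:sard} and $L_x\neq1$.

Take $\eta\neq0$ in the Lie algebra $\mathfrak l$ of $L_x$, diagonalisable with real eigenvalues. For an $L_x$-module $V$, let $\kappa(V)$ be the trace of $\eta^2$. The differential of the submersion is $L_x$-equivariant and kills $\mathfrak l$, so
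$$\textstyle\sum_l\kappa(T_{x_l}X)<\kappa(\fg).$$
On the other hand, $\kappa(\fg)=\kappa(\mathfrak m_l)+2\kappa(T_{x_l}X)$, where $\mathfrak m_l\supseteq\mathfrak l$ is a Levi subalgebra of the stabiliser of $x_l$. Let $\vartheta<1$ be the largest ratio between the Killing form of a simple factor of $\mathfrak m_l$ and the restriction of that of $\fg$. Then $\kappa(\mathfrak m_l)\leq\vartheta\kappa(\fg)$, whence $k<2/(1-\vartheta)$.

If $\vartheta\leq2/3$, then $k\leq5$. This suffices, since the class of degree three is non-zero on every simple subgroup and hence $e\geq5$. The ratio of the Killing forms is the ratio of the dual Coxeter numbers divided by the Dynkin index. It exceeds $2/3$ only for the standard inclusions in the following table.
$$\begin{array}{c|c|c|c}
\text{factor}&\vartheta&k\leq&e\geq\\ \hline
\mathfrak{sl}_m\subset\mathfrak{sl}_N,\ N\geq m+1&m/N&2m+1&2m+1\\
\mathfrak{sp}_m\subset\mathfrak{sp}_N,\ N\geq m+2&(m+2)/(N+2)&m+3&2m+3\\
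\mathfrak{so}_m\subset\mathfrak{so}_N,\ N\geq m+2&(m-2)/(N-2)&m-1&m
\end{array}$$
The last column comes from the connectivity of the Stiefel manifolds, which makes the restriction to the factor injective in lower degrees. In each case $k\leq e$.
\end{proof}

\begin{proof}[Verification of Example~\ref{exam:lag}]
The ring $\hc^\bu(G)$ is generated by the Chern classes of the homogeneous bundle $E$ given by the standard representation of $\mathrm U(N)$. Since $E\oplus\overline E$ is flat, $c_s$ is decomposable for $s$ even. For $k=1,2$ we have $L_x=\SL_N(\RR)$, and $\mu$ takes values in $\GL_N(\RR)$, where $E$ is flat. For $k\geq4$ the generic stabiliser is abelian. Thus only $k=3$ gives a condition.

For triples, $L_x=\SO_0(p,q)$ and $Z=\SL_2(\RR)$ act on $\RR^2\otimes\RR^{p,q}$, and all signatures occur. The condition is empty in degree two, and in higher degree it reads $\mu^*\alpha=0$. Now $\mu^*E$ is the sum of $\Lambda\otimes V_+$ and $\overline\Lambda\otimes V_-$. Here $\Lambda$ is a line bundle whose Chern class $u$ spans $\hc^2(Z)$, and $V_\pm$ are the complexified tautological bundles, whose sum is flat. Hence
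$$\mu^*\ch(E)=N+u\,(2\ch(V_+)-N),\qquad u^2=0.$$
All products therefore satisfy the condition. For odd $s\geq3$, the class $c_s$ satisfies it if and only if $\ch_{s-1}(V_+)=0$ for all signatures. If $s<N$, take $p=2$. Then $\ch_{s-1}(V_+)$ is a non-zero multiple of the $(s-1)$st power of a K\"ahler class in complex dimension $N-2$, so it is non-zero. If $s=N=2m+1$, the elementary symmetric functions in the squares $z_1^2,\ldots,z_m^2$ of the Chern roots of $V_+\oplus V_-$ vanish. Thus $z_i^{2m}=0$ for all $i$, and $\ch_{2m}(V_+)=0$.
\end{proof}

\section{Tuples with moduli}

From now on $G$ acts faithfully on $X$. If the generic dimension of $S_x$ does not drop when a point is added, then $S_x^0$ fixes almost every point of $X$ and is trivial. Hence generic stabilisers are finite for $k\geq\dim G$. Since $\sH_1^1=\hc^1(Q)\neq0$, the integer $b$ is well defined.

\begin{proof}[Proof of Theorem~\ref{thm:kernel}(i)]
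By Proposition~\ref{prop:setup}, it suffices to prove that $E_\infty^{b,q}$ is infinite-dimensional. This space is the quotient of $\sH^q_b$ by the subspace $\mathcal N$ of the classes $[\delta f_{b-1}]$, where $f_1,\ldots,f_{b-1}$ is a staircase with $df_1=0$. Suppose that $\mathcal N$ has finite codimension $e$.

Fix a smooth probability measure on $X$. Let $O=O_1\times\cdots\times O_b$ be a random grid, where the sets $O_l$ consist of $m$ points each, all independent.

We claim that the $m^b$ points of $O$ lie almost surely in distinct orbits. Two of them agree in a proper set $J$ of coordinates and are otherwise independent. Suppose that they lie in one orbit with positive probability. Then, for a non-null set of $x\in X^b$, the stabiliser of $x_J$ has an open orbit through the remaining coordinates. For $l\notin J$, the tangent space to $Gx$ then contains $T_{x_l}X$. This is a constructible condition on $x$, so it holds almost everywhere. By symmetry it holds for every $l$. Then $Gx$ is open, contrary to the hypothesis. This proves the claim.

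The complexes $C(Y^{\bu+1})^{S_z}$, for $z\in O_I$ and $0<|I|<b$, form a bi-complex. Its cohomology has dimension at most $Cm^{b-1}$, where $C=2^{b+\dim G}$. The differential $\delta$ maps its cohomology in degree $b+q-1$ to $\bigoplus_{x\in O}\hc^q(S_x)$. For each $\beta\in\mathcal N$, the restriction $\beta|_O$ lies almost surely in the image of this map. Consequently every finite-dimensional subspace $\Phi\subseteq\sH^q_b$ satisfies
$$\dim(\Phi|_O)\leq Cm^{b-1}+e\qquad\text{almost surely.}$$

Choose $\beta\neq0$ in $\sH^q_b$, and let $\epsilon>0$ be the measure of the set where $\beta(x)\neq0$. Take a refining sequence of finite partitions of $X^b$ into invariant Borel sets which separates the orbits. For each partition, apply the estimate to the span of the products of $\beta$ with the indicator functions of the pieces. By the claim, it follows that $\beta$ is almost surely non-zero at no more than $Cm^{b-1}+e$ points of $O$. Taking expectations gives $\epsilon m^b\leq Cm^{b-1}+e$, which is false for large $m$.
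\end{proof}

\section{Tuples without moduli}

Suppose now that $G$ has an open orbit in $X^b$. For $k\leq b$, call a $k$-tuple \emph{generic} if it lies in the dense orbit of the complexification $G_\CC$ in $X_\CC^k$. The real generic tuples form finitely many $G$-orbits, with conull union. Hence the first page of the spectral sequence of Proposition~\ref{prop:setup} is finite-dimensional.

To prove Theorem~\ref{thm:kernel}(ii), we must show that this spectral sequence degenerates at the second page. In other words, every $\beta\in\sH^q_j$ with $j,q\geq1$ and $\delta\beta=0$ must be the first term of a cocycle of $D$. This is automatic for $j\geq b-1$, so we assume $j\leq b-2$.

We use two known facts. First, Popov~\cite[Thm.~3]{Popov} proved that a complex simple group has an open orbit on $4$-tuples in a non-trivial flag variety only if it has type $A$, or type $E_6$ acting on a variety of dimension $16$. (The other flag varieties of $E_6$ are excluded by their dimension.) For $5$-tuples, only type $A$ remains.

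Second, a tuple of flags in a real or complex vector space $V$ is a representation of a star-shaped quiver. Its orbit is open if and only if it is \emph{rigid}, meaning $\mathrm{Ext}^1(V,V)=0$. A rigid representation is determined by its dimension vector. Its indecomposable summands $M_i$ have only scalar endomorphisms, and can be ordered so that $\mathrm{Hom}(M_i,M_l)=0$ for $i>l$; see~\cite[\S4]{HR} and~\cite{Ringel}. If $V=\bigoplus M_i\otimes W_i$ is the isotypic decomposition, then $\prod\GL(W_i)$ is a Levi subgroup of the stabiliser in $\GL(V)$.

\begin{lem}\label{lem:levi}
For a generic $j$-tuple $x$, the inflation $\hc^\bu(R_x)\to\hc^\bu(S_x)$ is bijective.
\end{lem}

\begin{proof}
As in~\cite[Prop.~3.1]{Monod}, the Hochschild--Serre spectral sequence reduces us to finding a central element of the complexified Lie algebra of $R_x$ with positive eigenvalues on the unipotent radical. If $j\leq2$, the parabolics are defined by elements $\xi_l$ of a common Cartan subspace, and we take their sum. If $j\geq3$, then $b\geq5$ and all factors have type $A$. We take the element acting on $W_i$ by the scalar $i$.
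\end{proof}

Next we choose the frames with care. Let $\sigma$ be complex conjugation and $\widehat G=G_\CC\rtimes\langle\sigma\rangle$. This group acts on the symmetric space $Y_\CC$ of $G_\CC$, in which $Y$ is the fixed set of $\sigma$. For generic $x\in X_\CC^k$, let $\widehat S_x<\widehat G$ be the stabiliser of the \emph{set} $\{x_1,\ldots,x_k\}$. Choose a frame for one such group for each $k$, and transport it by $\widehat G$. Proposition~\ref{prop:h} gives operators $h_x$ on $Y_\CC$ which depend equivariantly on $x$ and do not depend on the order of its entries.

If $x$ is real, $\sigma$ lies in a maximal compact subgroup of $\widehat S_x$. After translating the frame $(o,\xi)$ by $\widehat S_x$, we can assume that $\sigma$ fixes $o$, and hence $\xi$. It is then also a frame for $S_x$, whose maps $\pi,\tau,p$ are the restrictions to $Y$ of the complex ones. We use these frames, chosen on one point of each open $G$-orbit.

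Fix a real generic $k$-tuple $x$, with $k\leq b$, and a set $J$ of $j$ indices such that $r=k-j\geq2$. We write $R_J$, $p_J$, $h_J$ for the objects attached to $x_J$. Define
$$\Theta_J=\sum\operatorname{sign}(l_1,\ldots,l_r)\ h_{J\cup\{l_1,\ldots,l_{r-1}\}}\circ\cdots\circ h_{J\cup\{l_1\}},$$
where the sum runs over the orderings of the complement of $J$. A class in $\hc^\bu(R_J^0)$ is called \emph{extendable} if it is restricted from the connected complexification of $R_J^0$.

\begin{lem}\label{lem:swap}
If $t\in\hc^{r-1}(R_J^0)$ is extendable, then the function $\Theta_J\,p_J^*c_t$ vanishes on $Y_{R_x}$.
\end{lem}

\begin{proof}
It is the restriction of an $\widehat S_x^0$-invariant function $F$ on $Y_\CC$, defined by the same formula. The generic complex tuples extending $x_J$ form a connected open orbit of the stabiliser of $x_J$. Hence some $g$ in the identity component of this stabiliser exchanges two entries of $x$ outside $J$ and fixes the others. Since $g$ preserves $p_J^*c_t$, we have $gF=-F$. On the other hand $g\in\widehat S_x$, so $g$ preserves the orbit $\widehat S_x^0o$ of the base point of the frame. As $F$ is constant on this orbit, it vanishes there.
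\end{proof}

Translating the frame of $x_J$ by the unipotent radical, we assume $R_x<R_J$. Put $L=R_x^0$, let $Z$ be its connected centraliser in $R_J$, and let $\mu\colon Z\times L\to R_J$ be the multiplication. Let $A\subseteq\hc^\bu(Z)$ be the algebra of restrictions of extendable classes.

\begin{lem}\label{lem:classes}
For every $\gamma\in\hc^\bu(R_J)$ we have $\mu^*\gamma\in\big(A+\hc^{\geq r}(Z)\big)\otimes\hc^\bu(L)$.
\end{lem}

We first deduce the theorem.

\begin{proof}[Proof of Theorem~\ref{thm:kernel}(ii)]
By Lemma~\ref{lem:levi}, we can view $\beta(z)$ as an invariant form on $Y_{R_z}$ and represent $\beta$ by $f_j(z)=p_z^*c_{\beta(z)}$. Put $f_k(x)=h_x(\delta f_{k-1})(x)$ for $j<k\leq\min(b,j+q)$. We claim that $(\delta f_{k-1})(x)$ vanishes on $Y_{R_x}$. By Proposition~\ref{prop:h}(i) and induction, the claim implies that the $f_k$ form a staircase. It extends to a cocycle of $D$ because the columns beyond $b$ are exact, and this will finish the proof.

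For $k=j+1$, formula~\eqref{eq:product} shows that $(\delta f_j)(x)$ restricts on $Y_{R_x}$ to the cocycle of the invariant form $(\delta\beta)(x)|_{R_x}=0$. For $k=j+r$ with $r\geq2$, expanding the definition gives
$$(\delta f_{k-1})(x)=\sum_{|J|=j}\pm\,\Theta_J\,p_J^*c_{\beta(x_J)}.$$
Fix $J$. Apply Proposition~\ref{prop:h}(iii) $r-1$ times, compose with $p_J$, and use~\eqref{eq:product}. We obtain $(r-1)$-chains $\ba_T$ in $Y_Z$, indexed by multi-indices $T$, such that
$$(\Theta_J\,p_J^*c_\gamma)(\by)=\lim_T\int_{\Delta(\ba_T)\times\Delta(\by)}\mu^*\gamma$$
for all $\gamma\in\hc^\bu(R_J^0)$ and all tuples $\by$ in $Y_L$, the limit being iterated. When $\by$ is a single point, Lemma~\ref{lem:swap} gives $\lim_T\int_{\Delta(\ba_T)}t=0$ for all $t\in A$ of degree $r-1$. For $\gamma=\beta(x_J)$, only the component of $\mu^*\gamma$ of degree $r-1$ in $Z$ contributes. It lies in $A\otimes\hc^\bu(L)$ by Lemma~\ref{lem:classes}, so the limit is zero.
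\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:classes}]
The classes in $\hc^\bu(R_J^0)$ with the stated property form a subalgebra. By~\eqref{eq:prim}, it contains the extendable classes, and in particular those of degree one. These generate $\hc^\bu(R_J^0)$ together with the classes inflated from the semi-simple quotient. By Lemma~\ref{lem:commute}, the latter have no component of degree one in $Z$. This settles the case $r=2$.

Let $r\geq3$, so that $k\geq4$. By the K\"unneth formula we can treat each simple factor separately, and we assume $G$ simple. If $G$ is complex, all classes are extendable. Otherwise, by Popov's theorem, it is a real form of type $A$ or $E_6$. The flag varieties of the outer forms are self-opposite and carry a non-constant invariant cross-ratio, so they have no open orbit on $4$-tuples. Three cases remain.

\smallskip
\emph{Type $E_6$.} Here $k=4$, $j=1$ and $r=3$. The semi-simple part of $R_J$ is locally $\SO(5,5)$ or $\SO(9,1)$, whose cohomology lies in degrees congruent to $0$ or $1$ modulo $4$. Over $\CC$, three generic points have the stabiliser $\mathfrak{so}_8\oplus\CC^2$, which acts on the big cell as the sum of the two half-spin representations with independent scalings. Hence $L$ has type $G_2$, and its cohomology lies in degrees divisible by $4$. Thus the classes of the semi-simple quotient have no component of degree two in $Z$ either.

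\smallskip
\emph{Type $\SL_N(\HH)$.} The underlying real quiver representation is rigid, and $\HH$ acts on its multiplicity spaces. Hence $R_J$ is a product of groups $\GL_m(\HH)$ modulo scalars. Its cohomology is generated by Borel classes and classes of degree one, which are extendable.

\smallskip
\emph{Type $\SL_N(\RR)$.} Let $V$ be the rigid representation given by $x$, and $V|_J$ that given by $x_J$. Decompose
$$V=\bigoplus_lM_l'\otimes W_l',\qquad M_l'|_J=\bigoplus_iM_i\otimes E_{il},\qquad W_i=\bigoplus_lE_{il}\otimes W_l'.$$
Modulo scalars, $R_J^0$, $Z$ and $L$ are the products of the groups $\GL^+$ of the spaces $W_i$, $E_{il}$ and $W_l'$ respectively. The algebra $\hc^\bu(R_J^0)$ is spanned, over the extendable classes, by the square-free products of the Euler classes $e(W_i)$. An element $(g_i)$ belongs to $R_J$ when $\prod\det(g_i)^{\dim M_i}>0$. It fixes the extendable classes and multiplies $e(W_i)$ by the sign of $\det g_i$. The only non-trivial product that can be $R_J$-invariant is therefore
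$$\varepsilon=\prod_{\dim M_i\text{ odd}}e(W_i),\qquad\text{with}\qquad
\mu^*\varepsilon=\pm\prod_{\dim M_i\text{ odd}}\ \prod_le(E_{il}\otimes W_l').$$
Suppose $\mu^*\varepsilon\neq0$. We show that its degree in $Z$ is either zero or at least $r$.

The Euler class vanishes in odd rank. It also vanishes on a tensor product of two spaces of dimension $\geq2$, since it then lies in the ideal of their Pontryagin classes, which are zero in the continuous cohomology of the linear groups. Let $V'$ be the sum of those $M_l'$ with $\dim W_l'=1$. It follows that
\begin{itemize}
\item[$(*)$] for every indecomposable summand $M'$ of $V'$, each odd-dimensional indecomposable summand of $M'|_J$ has even multiplicity,
\end{itemize}
and that the degree of $\mu^*\varepsilon$ in $Z$ is the number $\nu$ of odd-dimensional summands of $V'|_J$, counted with multiplicity. We can assume $V'\neq0$, and must prove $\nu\geq r$. Note that $V$, and hence $V'$, is invariant up to isomorphism under permutations of the $k$ flags.

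If $j=1$, all summands of $M'|_J$ are lines. By~$(*)$ and symmetry, the dimension vector of $M'$ is then divisible by $2$. This is impossible, since the Euler form of the quiver takes the value $\dim\mathrm{End}(M')-\dim\mathrm{Ext}^1(M',M')=1$ on it. Thus $j\geq2$ and $k\geq5$.

Let $m=\dim V'$. The flags of $V'$ contain a proper non-zero subspace, for otherwise $V'$ is a line, contradicting~$(*)$. If such a subspace has dimension or codimension $a\leq m/2$, the open orbit forces $ka(m-a)<m^2$. This gives $(k-2)a<m$, and in particular $a<m/3$. In the $l$th flag, let $F_l$ be the largest subspace of dimension $<m/2$ and $F_l'$ the next one. Put $u=\dim F_l$ and $v=\operatorname{codim}F_l'$. Dualising if necessary, we assume $u\leq v$. Then $v\geq1$ and $m>(k-2)v$.

The map $V'\to\bigoplus_{l\in J}V'/F_l'$ is onto, and its composition with $\bigoplus_{l\in J}F_l\to V'$ is injective. Indeed, the orbit is open and these are Zariski-open conditions. They can be realised by embedding each $F_l$ in the cyclically next summand, since $j\geq2$ and $u\leq v$. The kernel of this map therefore splits off from $V'|_J$ as a sum of $m-jv$ lines. Hence
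$$\nu\ \geq\ m-jv\ \geq\ (r-2)v+1.$$
This gives $\nu\geq r$ unless $v=1$ and $m=k-1$. In that case the $k$ hyperplanes already depend on $m^2-1$ parameters, so $u=0$ and $V'$ is indecomposable. Then $V'|_J$ consists of $j$ coordinate hyperplanes and has one-dimensional summands of multiplicity one. This contradicts~$(*)$ and completes the proof.
\end{proof}

\end{document}
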